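\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sym}{\mathrm{sym}^2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Centered moments for newforms of prime level]{A short proof of the centered moment theorem for low-lying zeros of newforms of prime level}
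\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the holomorphic newforms of fixed weight, large prime level and given root number. Cohen et al.\ showed, under the Generalized Riemann Hypothesis, that the $n^{\rm th}$ centered moment of the one-level density of this family agrees with that of the corresponding orthogonal ensemble for Fourier support in $(-2/n,2/n)$. We give a short proof of their theorem, for all $n\ge 2$, all even weights and unweighted averages. In place of their combinatorial analysis we use one Euler product on the number theory side and one step of Gram--Schmidt on the random matrix side. The two calculations produce the same generating function, so no matching of terms is required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical Perspectives}

According to Katz--Sarnak \cite{KS}, the zeros near the central point in a family of $L$-functions should be distributed like the eigenvalues near $1$ in a classical compact group. For newforms of large level split by root number, the expected groups are $\SO(\mathrm{even})$ and $\SO(\mathrm{odd})$. Under the Generalized Riemann Hypothesis (GRH), Iwaniec--Luo--Sarnak \cite{ILS} confirmed this for the mean of the one-level density, with Fourier support in $(-2,2)$. Hughes--Rudnick \cite{HR} studied the centered moments for the matrix groups, and Hughes--Miller \cite{HM} matched the $n^{\rm th}$ of these with number theory for support in $(-\frac1{n-1},\frac1{n-1})$.

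The range $(-\frac2n,\frac2n)$ is due to Cohen et al.\ \cite{C+}. They sort the prime sums according to which primes coincide and which divide the modulus of a Kloosterman sum, turn each piece into an integral, and recombine the pieces by binomial identities. A second combinatorial argument evaluates the cumulants for the matrix groups. Subsequent work gains support by averaging over the level as well. Chandee--Lee--Li \cite{CLL} treat the centered moments of the harmonically weighted family without splitting by sign, and match them with random matrix theory through the formulae of Mason--Snaith \cite{MS}. Chandee--Li--Milinovich \cite{CLM} treat the mean in the split families. The purpose of this article is to reprove the theorem of \cite{C+} with neither of its combinatorial arguments.

\subsection{Number theory setup}

Fix an even $k\ge2$ and let $N$ be prime. We write $H_k^*(N)$ for the set of newforms of weight $k$ on $\Gamma_0(N)$, and $H_k^\pm(N)$ for the subset with root number $\epsilon_f=\pm1$. The unweighted mean over $H_k^\bullet(N)$ is $\langle\,\cdot\,\rangle_\bullet$. Let $\mathcal S_{ec}(\R)$ be the space of even Schwartz functions $\phi:\R\to\C$ for which $\hphi(y)=\int\phi(x)e^{-2\pi\ii xy}\,dx$ is compactly supported. With $R=k^2N$ and $\frac12+\ii\gamma_f$ running over the non-trivial zeros of $L(s,f)$, put
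\[
D(f;\phi)\ :=\ \sum_{\gamma_f}\phi\Big(\frac{\log R}{2\pi}\gamma_f\Big),\qquad
\mathcal D_n^\bullet(N;\phi)\ :=\ \big\langle\,(D-\langle D\rangle_\bullet)^n\,\big\rangle_\bullet .
\]

\subsection{Random matrix theory setup}

Let $\E_{\SO(M)}$ denote integration against Haar probability measure. If $U\in\SO(M)$ has eigenvalues $e^{\ii\theta_1},\dots,e^{\ii\theta_M}$, put
\[
Z(U;\phi)\ :=\ \sum_{i=1}^M\sum_{j\in\Z}\phi\Big(\frac M{2\pi}(\theta_i+2\pi j)\Big),\qquad
\mathcal Z_n(M;\phi)\ :=\ \E_{\SO(M)}\big[(Z-\E_{\SO(M)}Z)^n\big].
\]
We write $\lim^{\pm}$ for the limit as $M\to\infty$ with $(-1)^M=\pm1$.

\subsection{Main Results}

The following is \cite[Theorem 1.1]{C+}, except that we do not need GRH for forms of level one.

\begin{thm}\label{thm:main}
Let $k,n\ge2$ with $k$ even. Assume GRH for $\zeta(s)$, for the primitive Dirichlet $L$-functions, and for the $L(s,f)$ with $f\in H_k^*(N)$, $N$ prime. If $\phi\in\mathcal S_{ec}(\R)$ and $\supp(\hphi)\subset(-\frac2n,\frac2n)$, then
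\[
\lim_{\substack{N\to\infty\\ N\ \mathrm{prime}}}\mathcal D_n^\pm(N;\phi)\ =\ \sideset{}{^\pm}\lim_{M\to\infty}\mathcal Z_n(M;\phi).
\]
\end{thm}

We prove this by evaluating both sides. Set
\[
\psi(y)\ :=\ -2\sgn(y)\,\hphi(y),\qquad \sigma_\phi^2\ :=\ 2\int_{\R}|y|\,\hphi(y)^2\,dy\ =\ \int_0^\infty y\,\psi(y)^2\,dy,
\]
and
\begin{equation}\label{eq:W}
W_0\ :=\ 0,\qquad W_j\ :=\ \frac12\int_{y_1+\dots+y_j>1}\psi(y_1)\cdots\psi(y_j)\,dy_1\cdots dy_j\quad(j\ge1).
\end{equation}
Define the numbers $\mathcal M_r^\pm(\phi)$ by the identity of formal power series
\begin{equation}\label{eq:gen}
\sum_{r\ge0}\mathcal M_r^\pm(\phi)\frac{t^r}{r!}\ =\ e^{\sigma_\phi^2t^2/2}\Big(1\pm\sum_{j\ge1}W_j\frac{t^j}{j!}\Big).
\end{equation}
Our support condition gives $W_1=0$, and hence $\mathcal M_1^\pm(\phi)=0$. Theorem \ref{thm:main} is the conjunction of the next two statements.

\begin{thm}\label{thm:NT}
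With the hypotheses of Theorem \ref{thm:main}, $\mathcal D_n^\pm(N;\phi)\to\mathcal M_n^\pm(\phi)$ as $N\to\infty$ through primes.
\end{thm}

\begin{thm}\label{thm:RMT}
If $n\ge2$, $\phi\in\mathcal S_{ec}(\R)$ and $\supp(\hphi)\subset(-\frac2n,\frac2n)$, then $\lim^\pm\mathcal Z_n(M;\phi)=\mathcal M_n^\pm(\phi)$.
\end{thm}

\subsection{Applications}

The proof also shows that $H_k^+(N)$ and $H_k^-(N)$ have asymptotically the same size, and that the mean of $D$ over each tends to
\[
\mu\ :=\ \hphi(0)+\tfrac12\phi(0).
\]
Averaging \eqref{eq:gen} over the sign therefore shows that $\mathcal D_n^*(N;\phi)$ tends to the $n^{\rm th}$ moment of a centered Gaussian of variance $\sigma_\phi^2$, as in \cite[Theorem 1.4]{C+}. Next let $n$ be even, $\phi\ge0$ and $r\phi(0)>\mu$. By Markov's inequality, the proportion of $f\in H_k^\pm(N)$ with a central zero of order at least $r$ is at most $\mathcal M_n^\pm(\phi)/(r\phi(0)-\mu)^n+o(1)$. This is the bound used in \cite{HM} and \cite{C+}.

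\subsection{Proof sketch and structure of the paper}

The explicit formula writes $D-\mu$ as a sum over primes. We average the elementary symmetric functions of its terms. These are sums over squarefree integers $q$, and Newton's identities show, one form at a time, that they are essentially Hermite polynomials in $D-\mu$ (Section \ref{sec:prelim}). This accounts for the Gaussian factor in \eqref{eq:gen}.

In Section \ref{sec:NT} we apply the Petersson formula and replace each Kloosterman sum by a product of Ramanujan sums. The main step is in Section \ref{sec:main}, where we sum over the modulus \emph{before} evaluating any sum over primes. The result is an Euler product in which a prime $p\mid q$ contributes essentially $p^s-p^{-s}$. The term $-p^{-s}$ collects all the moduli divisible by $p$, and it is the source of the sign in $\psi$. A contour shift and dominated convergence then give $W_j$.

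In Section \ref{sec:RMT} we compare $\SO(l+2)$ with $\SO(l)$. The ratio of their generating functions is the squared norm of an orthogonal polynomial. We write down an approximation to this polynomial, and the support condition says exactly that the square of the error can be ignored. Appendix \ref{app}, which the proof does not use, converts \eqref{eq:gen} to the formula of \cite{C+}.

Several ingredients are borrowed. The use of Petersson's formula, Dirichlet characters and a Dirichlet series of Ramanujan sums is the method of \cite{ILS} for $n=1$, also followed in \cite{HM,C+}. Passing to distinct primes is a common device (see \cite{RS,CLL}), and its expression by Hermite polynomials is the Wick ordering of probability theory. Removing harmonic weights by a mean value estimate is in the spirit of Kowalski--Michel \cite{KM}. Our approximate orthogonal polynomial is that of Bernstein and Szeg\H{o} \cite[\S2.6]{Sz}. The resulting identity \eqref{eq:finiteM} is the first-order part of a Fredholm determinant formula of Basor--Ehrhardt \cite{BE}, which Courteaut--Johansson \cite{CJ} applied to moments of traces in the Gaussian range. We prove \eqref{eq:finiteM} directly, and we use no result of \cite{HM}, \cite{C+} or \cite{BE}.

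\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Conventions}

Fix $0<\rho<2/n$ with $\supp(\hphi)\subset[-\rho,\rho]$. The following conventions apply in Sections \ref{sec:prelim}--\ref{sec:main}.

\begin{enumerate}
\item The hypotheses of Theorem \ref{thm:main} are in force and $N$ is a large prime. Implied constants may depend on $k,n,\phi,\rho$ and on an arbitrarily small $\epsilon>0$.

\item The function $\phi$ is real. This loses nothing: for the test function $\re\phi+x\im\phi$, both $\mathcal D_n^\pm$ and $\mathcal M_n^\pm$ are polynomials in $x$ of degree at most $n$, so convergence for real $x$ implies convergence for $x=\ii$.

\item We put $\LL=\log R$, $X=R^\rho$, $\eta=\frac1{20}(1-\frac{n\rho}2)$ and $Y=N^\eta$. The integer $j$ satisfies $0\le j\le n$. Thus $0<\eta<\frac1{20}$ and
\begin{equation}\label{eq:length}
X^{j/2}\ \ll\ N^{1-20\eta}.
\end{equation}
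The case $j=2$ shows that $X<N$.

\item The letter $p$ denotes a prime, $\sum_q$ runs over the squarefree integers with exactly $j$ prime factors, and $\sum_f$ runs over $H_k^*(N)$. We set
\[
\beta_2=0,\qquad \beta_p=\psi\Big(\frac{\log p}{\LL}\Big)\frac{\log p}{\LL}\quad(p>2),\qquad \beta_q=\prod_{p\mid q}\beta_p .
\]
Note that $\beta_p\ll1$, and that $\beta_p=0$ for $p>X$.
\end{enumerate}

\subsection{Analytic Preliminaries}

Define polynomials $\NN_j$ by
\[
\sum_{j\ge0}\NN_j(P_1,\dots,P_j)\,t^j\ =\ \exp\Big(-\sum_{r\ge1}\frac{(-t)^r}{r}P_r\Big).
\]
If $P_r$ is given weight $r$, then $\NN_j$ is homogeneous of weight $j$. For a finitely supported sequence $(x_p)$ with power sums $P_r=\sum_px_p^r$, the right side equals $\prod_p(1+tx_p)$. This gives Newton's identities
\begin{equation}\label{eq:newton}
\sum_q\prod_{p\mid q}x_p\ =\ \NN_j(P_1,\dots,P_j).
\end{equation}
If $x_p\ll1$, and $x_p=0$ for $p>X$, then $P_r\ll X\le X^{r/2}$ for $r\ge2$. By homogeneity, for $B\ge1$,
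\begin{equation}\label{eq:newtonbd}
\NN_j(w,P_2,\dots,P_j)\ \ll\ X^{j/2}B^j\qquad\text{whenever } w\ll X^{1/2}B .
\end{equation}

We need two facts about primes. The first is Mertens' theorem, in the form
\begin{equation}\label{eq:mertens}
\sum_{p\le X}h\Big(\frac{\log p}\LL\Big)\frac{\log p}{p\LL}\ \longrightarrow\ \int_0^\rho h(y)\,dy\qquad(h\in C^1[0,\rho]).
\end{equation}
The second involves the entire function
\begin{equation}\label{eq:Phi}
\Phi(z)\ :=\ -2\int_\R\hphi(y)e^{zy}\,dy\ \ll\ e^{\rho|\re z|}(1+|z|)^{-2}.
\end{equation}

\begin{lem}\label{lem:GRH}
Let $\chi$ be a character modulo $c$, let $\chi_0$ be the principal one, and let $\re s=1-\eta$. Then
\[
\sum_p\beta_p\chi(p)p^{s-1}\ =\ \one_{\chi=\chi_0}\Phi(s\LL)+O\big(X^{1/2}\log(3c|s|)\big).
\]
\end{lem}

\begin{proof}
Including $p=2$ and the higher prime powers costs $O(X^{1/2})$. Mellin inversion then turns the sum into
\[
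-\int_{(2)}\frac{L'}{L}(w+1-s,\chi)\,\Phi(w\LL)\,\frac{dw}{2\pi\ii}.
\]
Move to $\re w=\frac12$. Under GRH the only pole crossed is $w=s$, when $\chi=\chi_0$. On the new line $\re(w+1-s)=\frac12+\eta$, so GRH gives $L'/L\ll\log(3c(|s|+|w|))$ by \cite[Prop.~5.7]{IK}. Now apply \eqref{eq:Phi}.
\end{proof}

Write $e(x)=e^{2\pi\ii x}$, let $S(a,b;c)=\sum^*_{x\bmod c}e((ax+b\bar x)/c)$ be the Kloosterman sum, and let $r_c(a)=S(a,0;c)$ be the Ramanujan sum. The latter is multiplicative in $c$ and depends only on $(a,c)$, and $|r_c(a)|\le\min\{(a,c),\varphi(c)\}$. With $\tau$ the divisor function, Weil's bound gives
\begin{equation}\label{eq:weil}
|S(a,b;c)|\ \le\ (a,c)^{1/2}c^{1/2}\tau(c).
\end{equation}
Finally, put $G(s)=(2\pi)^{2s}\,\Gamma(\frac k2-s)/\Gamma(\frac k2+s)$. For fixed $\alpha<1$, this is holomorphic and $\ll(1+|s|)^{-2\re s}$ in the strip $0\le\re s\le\alpha$. Inverting \cite[6.561.14]{GR} gives
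\begin{equation}\label{eq:bessel}
2\pi J_{k-1}(4\pi x)\ =\ \int_{(\alpha)}G(s)\,x^{2s-1}\frac{ds}{2\pi\ii}\qquad(x>0,\ \tfrac12<\alpha<1).
\end{equation}

\subsection{Automorphic Preliminaries}

The normalized Hecke eigenvalues $\lambda_f(a)$ are real and multiplicative. They satisfy Deligne's bound $|\lambda_f(a)|\le\tau(a)$ and the relations
\[
\lambda_f(p)^2=1+\lambda_f(p^2)\quad(p\ne N),\qquad \epsilon_f=-\ii^k\sqrt N\,\lambda_f(N);
\]
see \cite[\S\S2--3]{ILS}. The harmonic weight of $f$ is $\omega_f=2\pi^2/((k-1)N\,L(1,\sym f))$.

\begin{lem}\label{lem:pet}
If $N\nmid ab$ and $\frac34<\alpha<1$, then up to errors $O((ab)^\epsilon/N)$,
\begin{align}
\sum_f\omega_f\lambda_f(a)\lambda_f(b)\ &=\ \one_{a=b}+\ii^k\int_{(\alpha)}G(s)(ab)^{s-\frac12}\sum_{N\mid c}\frac{S(a,b;c)}{c^{2s}}\,\frac{ds}{2\pi\ii},\label{eq:pet1}\\
\sum_f\omega_f\epsilon_f\lambda_f(a)\lambda_f(b)\ &=\ \int_{(\alpha)}G(s)(ab)^{s-\frac12}N^{-s}\sum_{N\nmid c}\frac{S(a\overline N,b;c)}{c^{2s}}\,\frac{ds}{2\pi\ii}.\label{eq:pet2}
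\end{align}
\end{lem}

\begin{proof}
Let $\Delta_d(a,b)=\one_{a=b}+2\pi\ii^k\sum_{d\mid c}c^{-1}S(a,b;c)J_{k-1}(4\pi\sqrt{ab}/c)$. The Petersson formula for newforms \cite[Props.~2.1 and 2.8]{ILS} states that, for $N\nmid a$ and $N^2\nmid b'$,
\[
\sum_f\omega_f\lambda_f(a)\lambda_f(b')\ =\ \Delta_N(a,b')-\frac1{N\nu}\sum_{i\ge0}\frac{\Delta_1(aN^{2i},b')}{N^i},
\]
where $\nu=N+1$ if $N\mid b'$ and $\nu=1$ otherwise. Petersson's formula in level one and Deligne's bound show that the last term is $O(\tau(a)\tau(b')/(N\nu))$. Taking $b'=b$ and inserting \eqref{eq:bessel} gives \eqref{eq:pet1}; everything converges absolutely by \eqref{eq:weil}.

For \eqref{eq:pet2}, take $b'=Nb$, multiply by $-\ii^k\sqrt N$, and write the modulus as $Nc$. If $N\nmid c$, the Chinese remainder theorem gives $S(a,Nb;Nc)=-S(a\overline N,b;c)$. If $N\mid c$, the substitution $x\mapsto x+c$ multiplies $S(a,Nb;Nc)$ by $e(a/N)\ne1$, so this sum is zero. Now insert \eqref{eq:bessel} again.
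\end{proof}

We make no hypothesis on symmetric square $L$-functions. In its place we quote two unconditional bounds, of Hoffstein--Lockhart \cite{HL} and Iwaniec--Michel \cite[Theorem 1.1]{IM}: for some constant $C>0$,
\begin{equation}\label{eq:sym}
\omega_f\ \ll\ N^{-1+\epsilon},\qquad\qquad \sum_f|L(s,\sym f)|^2\ \ll\ |s|^CN^{1+\epsilon}\quad(\re s=\tfrac12).
\end{equation}
Fix a smooth $V:[0,\infty)\to[0,1]$ which is supported in $[0,1]$ and equals $1$ near $0$.

\begin{lem}\label{lem:weights}
We have $\omega_f\gg N^{-1}\LL^{-3}$. Moreover, if $Q(f)\ll\LL^n$ for all $f$, then
\[
\frac{12}{(k-1)N}\sum_fQ(f)\ =\ \sum_{m\ge1}\frac{V(m/Y)}m\sum_f\omega_f\lambda_f(m^2)Q(f)+o(1).
\]
\end{lem}

\begin{proof}
The function
\[
\zeta_f(s)\ :=\ \sum_{N\nmid m}\frac{\lambda_f(m^2)}{m^s}\ =\ \frac{1-N^{-1-s}}{1-N^{-2s}}\cdot\frac{L(s,\sym f)}{\zeta(2s)}
\]
is holomorphic for $\re s\ge\frac12$, and $\omega_f\zeta_f(1)=12/((k-1)N)$. The Mellin transform of $V$ decays rapidly in vertical strips, and its only pole is a simple one at $0$ with residue $1$. So Mellin inversion and a contour shift give, for $y\ge1$,
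\[
\zeta_f(1)=\sum_{N\nmid m}\frac{\lambda_f(m^2)}mV\Big(\frac my\Big)+O(y^{-1/2}\Theta_f),\qquad
\Theta_f:=\int_{(1/2)}\frac{|L(s,\sym f)|}{|s|^{C+2}}\,|ds| .
\]
By \eqref{eq:sym}, $\sum_f\Theta_f^2\ll N^{1+\epsilon}$. Taking $y=N^2$ gives $\zeta_f(1)\ll\sum_{m\le N^2}\tau(m^2)/m\ll\LL^3$, which is the first claim. For the second take $y=Y$, multiply by $\omega_fQ(f)$ and sum over the $O(N)$ forms. By Cauchy--Schwarz the error is $O(N^\epsilon Y^{-1/2})$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $u_p\ll1$ be independent of $f$. Then $\sum_{p\le X}u_p\lambda_f(p^2)\frac{\log p}{p\LL}$ is $O(1)$ for every $f$, and is $O(\LL^{-1}\log\LL)$ for all but $O(N\LL^{-n})$ forms $f$.
\end{lem}

\begin{proof}
Deligne's bound gives the first claim, and shows that the primes $p\le\LL^{n+4}$ contribute $O(\LL^{-1}\log\LL)$. Write the rest of the sum as $\Sigma_f/\LL$. By \eqref{eq:weil} and \eqref{eq:pet1} with $\alpha$ close to $\frac34$,
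\[
\sum_f\omega_f\lambda_f(p_1^2)\lambda_f(p_2^2)\ =\ \one_{p_1=p_2}+O\big((p_1,p_2)(p_1p_2)^{1/2}N^{-1+\epsilon}\big)\qquad(p_1,p_2\le X).
\]
Hence $\sum_f\omega_f|\Sigma_f|^2\ll\sum_{p>\LL^{n+4}}p^{-2}\log^2p+XN^{-1+\epsilon}\ll\LL^{-n-3}$. As $\omega_f\gg N^{-1}\LL^{-3}$, only $O(N\LL^{-n})$ forms have $|\Sigma_f|>1$.
\end{proof}

\subsection{Density and moment sums}

Put $T(f)=D(f;\phi)-\mu$. Under GRH the $\gamma_f$ are real, and $O(\log(N(2+|x|)))$ of them lie in $[x,x+1]$ \cite[Prop.~5.7]{IK}. Thus $T(f)$ is real and $T(f)\ll\LL$. The explicit formula \cite[Lemma 4.1]{ILS} reads
\begin{equation}\label{eq:explicit}
T(f)\ =\ \sum_p\frac{\beta_p\lambda_f(p)}{\sqrt p}-2\sum_p\hphi\Big(\frac{2\log p}\LL\Big)\lambda_f(p^2)\frac{\log p}{p\LL}+O\Big(\frac{\log\LL}\LL\Big).
\end{equation}
Define the sums $A_j(f)$ and the Hermite polynomials $h_j$ by
\[
A_j(f)\ :=\ \sum_q\frac{\beta_q\lambda_f(q)}{\sqrt q},\qquad\qquad \sum_{j\ge0}h_j(x)\,t^j\ :=\ e^{tx-\sigma_\phi^2t^2/2}.
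\]

\begin{lem}\label{lem:hermite}
For $1\le j\le n$, the quotient
\[
\frac{A_j(f)-h_j(T(f))}{(1+|T(f)|)^{j-1}}
\]
is $O(1)$ for every $f$, and is uniformly $o(1)$ outside a set of $O(N\LL^{-n})$ forms. In particular $A_j(f)\ll\LL^n$.
\end{lem}

\begin{proof}
Let $P_r$ be the power sums of $x_p=\beta_p\lambda_f(p)/\sqrt p$. Then $A_j=\NN_j(P_1,\dots,P_j)$, whereas $h_j(T)=\NN_j(T,\sigma_\phi^2,0,\dots,0)$. Since $\NN_j$ has degree $j$, it is enough to prove the two stated bounds for $P_1-T$, for $P_2-\sigma_\phi^2$, and for $P_3,\dots,P_n$. For $P_1-T$ use \eqref{eq:explicit} and Lemma \ref{lem:squares}. For $P_2=\sum_p\beta_p^2(1+\lambda_f(p^2))/p$ use \eqref{eq:mertens} and Lemma \ref{lem:squares}. For $r\ge3$, Deligne's bound gives $P_r\ll\LL^{-r}$.
\end{proof}

\section{Proof of Theorem \ref{thm:NT} assuming Proposition \ref{prop:main}}\label{sec:NT}

By Lemma \ref{lem:hermite}, our task is to find the limits of
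\[
S_1^{(j)}\ :=\ \frac{12}{(k-1)N}\sum_fA_j(f),\qquad S_2^{(j)}\ :=\ \frac{12}{(k-1)N}\sum_f\epsilon_fA_j(f)\qquad(0\le j\le n).
\]

\subsection{Applying the Petersson formula}

Write
\[
\KK_s(a,c):=\sum_q\beta_qq^{s-1}S(a,q;c),\qquad
\II[F]:=\sum_{m\ge1}V\Big(\frac mY\Big)\int_{(1-\eta)}G(s)\,m^{2s-2}F(m,s)\,\frac{ds}{2\pi\ii}.
\]
Call $F$ \emph{negligible} if $F(m,s)\ll m^2|s|^{1/2}N^{-4\eta}$ for $m\le Y$ and $\re s=1-\eta$. As $G(s)\ll|s|^{-2+2\eta}$ on this line, a negligible $F$ has $\II[F]\ll Y^3N^{-4\eta}=o(1)$.

Apply Lemma \ref{lem:weights}, and then Lemma \ref{lem:pet} with $a=m^2$, $b=q$ and $\alpha=1-\eta$. The errors from Lemma \ref{lem:pet} total $O(X^{j/2}N^{-1+\epsilon})=o(1)$. Since $q$ is squarefree, the diagonal $m^2=q$ occurs only for $m=q=1$. Therefore
\begin{equation}\label{eq:S12}
\begin{aligned}
S_1^{(j)}\ &=\ \one_{j=0}+\ii^k\,\II\Big[\sum_{N\mid c}c^{-2s}\KK_s(m^2,c)\Big]+o(1),\\
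S_2^{(j)}\ &=\ \II\Big[N^{-s}\sum_{N\nmid c}c^{-2s}\KK_s(m^2\overline N,c)\Big]+o(1).
\end{aligned}
\end{equation}

\subsection{From Kloosterman sums to Ramanujan sums}

Set
\[
\KK^0_s(a,c)\ :=\ \sum_q\beta_qq^{s-1}\frac{r_c(a)r_c(q)}{\varphi(c)}.
\]

\begin{lem}\label{lem:kloos}
For $a\in\Z$, $c\ge1$ and $\re s=1-\eta$,
\[
\KK_s(a,c)-\KK_s^0(a,c)\ \ll\ (a,c)^{1/2}\,c^{1-3\eta}\,|s|^\eta\,N^{1-12\eta}.
\]
\end{lem}

\begin{proof}
Write $q=du$ with $d=(q,c)$. Then $(u,c)=1$, because $q$ is squarefree. For each $d$, expand in the characters of $(\Z/c\Z)^\times$:
\[
S(a,du;c)\ =\ \sum_{\chi\bmod c}\kappa_\chi\,\chi(u).
\]
Averaging over the units $u$ gives $\kappa_{\chi_0}=r_c(a)r_c(d)/\varphi(c)$. As $r_c(d)=r_c(q)$, the principal characters contribute exactly $\KK^0_s(a,c)$. By Cauchy--Schwarz, Parseval and \eqref{eq:weil},
\[
\sum_\chi|\kappa_\chi|\ \le\ c^{1/2}\max_u|S(a,du;c)|\ \le\ (a,c)^{1/2}c\,\tau(c).
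\]
For fixed $d$, the variable $u$ runs over the squarefree integers prime to $c$ with a fixed number $i\le j$ of prime factors. So $\sum_u\beta_u\chi(u)u^{s-1}$ is $\NN_i$ evaluated at the power sums of $x_p=\beta_p\chi(p)p^{s-1}$. For $\chi\ne\chi_0$ it is $O(X^{j/2}\log^j(3c|s|))$, by Lemma \ref{lem:GRH} and \eqref{eq:newtonbd}. Summing over $\chi$ and $d\mid c$ gives
\[
\KK_s-\KK_s^0\ \ll\ (a,c)^{1/2}\,c\,(c|s|)^\eta X^{j/2}.
\]
On the other hand, \eqref{eq:weil} bounds both $S(a,q;c)$ and $\kappa_{\chi_0}$, so that
\[
\KK_s-\KK_s^0\ \ll\ (a,c)^{1/2}c^{1/2}\tau(c)X^j\ \ll\ (a,c)^{1/2}\,Nc^{1/2}\,(c|s|)^\eta X^{j/2}.
\]
The lemma follows from $\min(c,Nc^{1/2})\le c^{1-4\eta}N^{8\eta}$ and \eqref{eq:length}.
\end{proof}

We have $|c^{-2s}|\,c^{1-3\eta}=c^{-1-\eta}$ and $|N^{-s}|=N^{-1+\eta}$. So replacing $\KK_s$ by $\KK_s^0$ changes each bracket in \eqref{eq:S12} by $O(m|s|^\eta N^{-11\eta})$, which is negligible. Next, $\KK_s^0(m^2\overline N,c)=\KK_s^0(m^2,c)$ for $N\nmid c$. Finally $\KK_s^0(m^2,c)\ll m^2X^j$, so
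\[
\sum_{N\mid c}|c^{-2s}\KK_s^0(m^2,c)|\ \ll\ m^2X^jN^{-2+2\eta}
\]
is negligible too. We drop these moduli from $S_1^{(j)}$ and add them to $S_2^{(j)}$, obtaining
\begin{equation}\label{eq:reduced}
S_1^{(j)}=\one_{j=0}+o(1),\qquad S_2^{(j)}=\II\Big[N^{-s}\sum_{c\ge1}c^{-2s}\KK_s^0(m^2,c)\Big]+o(1).
\end{equation}
The remaining term is evaluated in Section \ref{sec:main}.

\begin{prop}\label{prop:main}
For $0\le j\le n$ we have $\II\big[N^{-s}\sum_{c\ge1}c^{-2s}\KK_s^0(m^2,c)\big]\to W_j/j!$.
\end{prop}

\subsection{Concluding the proof of Theorem \ref{thm:NT}}

The indicator function of $H_k^\pm(N)$ is $\frac12(1\pm\epsilon_f)$. So \eqref{eq:reduced} and Proposition \ref{prop:main} give $|H_k^\pm(N)|\sim(k-1)N/24$ when $j=0$, and then
\[
\langle A_j\rangle_\pm\ \longrightarrow\ \pm W_j/j!\qquad(1\le j\le n).
\]
Let $r$ be the even member of $\{n-1,n\}$. Lemma \ref{lem:hermite} gives $A_r\ge T^r/(2\,r!)-O(1)$ for every $f$. Hence $\langle T^r\rangle_\pm\ll1$, and so $\langle(1+|T|)^{n-1}\rangle_\pm\ll1$.

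Now average $A_j-h_j(T)$. The exceptional forms of Lemma \ref{lem:hermite} contribute $O(\LL^{-n}\LL^{n-1})$, and the others contribute $o(1)$. Thus $\langle h_j(T)\rangle_\pm\to\pm W_j/j!$ for $1\le j\le n$. Equivalently,
\[
e^{-\sigma_\phi^2t^2/2}\,\langle e^{tT}\rangle_\pm\ \longrightarrow\ 1\pm\sum_{j\ge1}W_j\frac{t^j}{j!}
\]
coefficientwise modulo $t^{n+1}$. By \eqref{eq:gen}, $\langle T^j\rangle_\pm\to\mathcal M_j^\pm(\phi)$ for $j\le n$. In particular $\langle T\rangle_\pm\to0$, and therefore $\mathcal D_n^\pm(N;\phi)=\langle(T-\langle T\rangle_\pm)^n\rangle_\pm\to\mathcal M_n^\pm(\phi)$. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:main}

Throughout this section $m\le Y$ and $0<\re s<1$.

\subsection{The sum over the modulus}

For squarefree $q$, the series $\sum_{c\ge1}r_c(m^2)r_c(q)/(\varphi(c)c^{2s})$ is an absolutely convergent Euler product. Recall that $r_{p^i}(a)$ equals $\varphi(p^i)$ if $p^i\mid a$, equals $-p^{i-1}$ if $p^{i-1}\,\|\,a$, and vanishes otherwise. The factor at $p$ is therefore
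\[
\begin{cases}
1+p^{-2s}/(p-1)&\text{if } p\nmid mq,\\
1-p^{-2s}&\text{if $p$ divides exactly one of $m$ and $q$},\\
1+(p-1)p^{-2s}-p^{1-4s}=(1-p^{-2s})(1+p^{1-2s})&\text{if $p$ divides both}.
\end{cases}
\]
Taking out the product for $q=1$ and applying \eqref{eq:newton}, we find that
\begin{equation}\label{eq:euler}
\sum_{c\ge1}c^{-2s}\KK_s^0(m^2,c)\ =\ K_m(s)\sum_q\prod_{p\mid q}x_p(s)\ =\ K_m(s)\,\NN_j(P_1,\dots,P_j),
\end{equation}
where $P_r=\sum_px_p(s)^r$ and
\[
K_m(s):=\prod_{p\nmid m}\Big(1+\frac{p^{-2s}}{p-1}\Big)\prod_{p\mid m}(1-p^{-2s}),\qquad
x_p(s):=\frac{\beta_p}p\cdot\begin{cases}\dfrac{p^s-p^{-s}}{1+p^{-2s}/(p-1)}&\text{if }p\nmid m,\\[2ex] p^s+p^{1-s}&\text{if }p\mid m.\end{cases}
\]
Only odd $p$ matter in $x_p$, so the denominator has modulus at least $\frac12$. Hence $x_p(s)$ differs from $\beta_p(p^s-p^{-s})/p$ by $O(|\beta_p|p^{-2})$ if $p\nmid m$, and by $O(|\beta_p|)$ if $p\mid m$. Thus $x_p(s)\ll1$ and
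\begin{equation}\label{eq:xp}
\sum_p\Big|x_p(s)-\frac{\beta_p}p(p^s-p^{-s})\Big|\ \ll\ \frac{\log 2m}\LL\ \ll\ 1 .
\end{equation}

The Euler product for $K_m(s)/\zeta(1+2s)$ converges absolutely and uniformly near $s=0$. At $s=0$ its factors equal $1$ for $p\nmid m$ and $0$ for $p\mid m$. It follows that, for $\re z=1$,
\begin{equation}\label{eq:K}
\frac{|K_m(z/\LL)|}\LL\ \le\ \tau(m)\frac{K_1(1/\LL)}{\LL}\ \ll\ \tau(m),\qquad\quad
\frac{K_m(z/\LL)}\LL\ \longrightarrow\ \frac{\one_{m=1}}{2z}\quad(m,z\text{ fixed}).
\end{equation}

\subsection{Passing to the limit}

Split the last factor of \eqref{eq:euler} as $E_0+E_1$, where
\[
E_0:=\NN_j(P_1-\Phi(s\LL),P_2,\dots,P_j),\qquad E_1:=\NN_j(P_1,\dots,P_j)-E_0 .
\]
On the line $\re s=1-\eta$ we have $K_m(s)\ll1$. There \eqref{eq:xp} and Lemma \ref{lem:GRH} with $c=1$ give $P_1-\Phi(s\LL)\ll X^{1/2}\log(3|s|)$. By \eqref{eq:newtonbd} and \eqref{eq:length}, $N^{-s}K_m(s)E_0\ll N^{-19\eta}\log^j(3|s|)$, which is negligible.

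The term $E_1$ is $\Phi(s\LL)$ times a fixed polynomial in $\Phi(s\LL),P_1,\dots,P_j$. For each $N$, the functions $G$, $K_m$ and $P_r$ are holomorphic and bounded in the strip $1/\LL\le\re s\le1-\eta$. The decay \eqref{eq:Phi} therefore lets us move the contour to $\re s=1/\LL$. With $s=z/\LL$,
\begin{equation}\label{eq:shifted}
\II[N^{-s}K_mE_1]\ =\ \sum_{m\ge1}\frac{V(m/Y)}{m^2}\int_{(1)}G\Big(\frac z\LL\Big)\Big(\frac{m^2}N\Big)^{z/\LL}\,\frac{K_m(z/\LL)}\LL\,E_1\,\frac{dz}{2\pi\ii}.
\end{equation}
On this line $p^{\pm s}\ll1$ for $p\le X$, so $\sum_p|x_p|\ll1$ by \eqref{eq:xp} and \eqref{eq:mertens}. Thus every $P_r$ is $O(1)$, and by \eqref{eq:K} the integrand is $O(\tau(m)|\Phi(z)|)$, uniformly in $N$. By dominated convergence we may let $N\to\infty$ with $m$ and $z$ fixed.

In this limit $G(z/\LL)\to1$ and $(m^2/N)^{z/\LL}\to e^{-z}$. By \eqref{eq:xp} we have $\max_p|x_p|\to0$, so $P_r\to0$ for $r\ge2$. By \eqref{eq:xp}, \eqref{eq:mertens} and the oddness of $\psi$,
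\[
P_1\ \longrightarrow\ \int_0^\infty\psi(y)(e^{zy}-e^{-zy})\,dy\ =\ \int_\R\psi(y)e^{zy}\,dy\ =:\ \Psi(z).
\]
Only $m=1$ survives in \eqref{eq:K}, and $\NN_j(w,0,\dots,0)=w^j/j!$. So \eqref{eq:shifted} tends to
\[
\frac1{2\,j!}\int_{(1)}\Big(\Psi(z)^j-\big(\Psi(z)-\Phi(z)\big)^j\Big)\frac{e^{-z}}z\,\frac{dz}{2\pi\ii}.
\]
This is $0$ for $j=0$. For $j\ge1$ the expression in large parentheses is $\int_\R\xi(y)e^{zy}\,dy$, where $\xi$ is the difference of convolution powers
\[
\xi\ =\ \psi^{*j}-\big(4\hphi\,\one_{(-\infty,0)}\big)^{*j}.
\]
Perron's integral $\int_{(1)}e^{z(y-1)}\frac{dz}{2\pi\ii z}$ converges boundedly on compact sets, to $\one_{y>1}$ when $y\neq1$. The limit is thus $\frac1{2\,j!}\int_1^\infty\xi(y)\,dy$. The second term of $\xi$ vanishes for $y>0$, so this equals $W_j/j!$. \qed

\section{The random matrix calculation: Proof of Theorem \ref{thm:RMT}}\label{sec:RMT}

Fix $M\ge2$ and put $\delta=(-1)^M$. We work over the ring $\mathcal A=\C[t]/(t^{n+1})$, so all exponentials below are finite sums. Poisson summation gives
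\[
t\big(Z(U;\phi)-\hphi(0)\big)=\Tr g(U),\qquad\text{where}\quad g(z):=\sum_{r\ge1}a_rz^r,\quad a_r:=\frac{2t}M\,\hphi\Big(\frac rM\Big).
\]
We keep the polynomial $g$ fixed and vary the size of the matrix. For $l\in\{M,M+2,M+4,\dots\}$ put
\[
F_l\ :=\ \E_{\SO(l)}\,e^{\Tr g(U)},\qquad\qquad b_l\ :=\ \text{the coefficient of $z^l$ in } e^{g(1/z)-g(z)}.
\]

Let $\mathfrak I\subset\mathcal A$ be the ideal spanned by the $t^i$ with $i>n/2$. Then $\mathfrak I^2=0$. Since $\deg g<2M/n$, it takes more than $n/2$ factors of $g$ to reach degree $M$. Hence
\begin{equation}\label{eq:ideal}
\text{for $i\ge M$, the coefficients of $z^i$ in $e^{-g(z)}$ and in $e^{g(1/z)-g(z)}$ lie in $\mathfrak I$.}
\end{equation}
For the same reason $b_l=0$ when $l\ge2M$.

\begin{prop}\label{prop:step}
For $l\in\{M,M+2,\dots\}$ we have $F_{l+2}=(1-\delta b_l)F_l$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:RMT} assuming Proposition \ref{prop:step}}

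We use the theorem of Diaconis--Shahshahani \cite{DS} (see \cite[Theorem 3]{HR} for $\SO(l)$) only in its limiting form. It says that, as $l\to\infty$, each fixed joint moment of the $\Tr U^r$ tends to that of independent Gaussians of mean $\one_{2\mid r}$ and variance $r$. Thus $F_l\to\exp(\sum_ra_{2r}+\frac12\sum_rra_r^2)$.

By \eqref{eq:ideal}, any product of two of the $b_l$ vanishes. Iterating Proposition \ref{prop:step} therefore gives the exact identity
\begin{equation}\label{eq:finiteM}
F_M\ =\ \exp\Big(\sum_{r\ge1}a_{2r}+\frac12\sum_{r\ge1}ra_r^2\Big)\Big(1+\delta\sum_{i\ge0}b_{M+2i}\Big)\qquad\text{in }\mathcal A .
\end{equation}

Now let $M\to\infty$ with $\delta=\pm1$ fixed. All three sums are Riemann sums. The first two satisfy $\sum a_{2r}\to t\phi(0)/2$ and $\sum ra_r^2\to t^2\sigma_\phi^2$. Since $g(1/z)-g(z)=\frac tM\sum_{r\in\Z}\psi(r/M)z^r$, the coefficient of $t^j/j!$ in the third is
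\[
\frac1{M^j}\sum_{r_1+\dots+r_j\in\{M,M+2,\dots\}}\psi\Big(\frac{r_1}M\Big)\cdots\psi\Big(\frac{r_j}M\Big)\ \longrightarrow\ W_j ;
\]
the parity condition supplies the factor $\frac12$ in \eqref{eq:W}. So $\E_{\SO(M)}e^{t(Z-\mu)}$ tends to \eqref{eq:gen} modulo $t^{n+1}$. In particular $\E_{\SO(M)}Z\to\mu$, and hence $\mathcal Z_n(M;\phi)\to\mathcal M_n^\pm(\phi)$. \qed

\subsection{Proof of Proposition \ref{prop:step}}

For integers $i\equiv M\pmod2$ put $u_i=z^{i/2}+\delta z^{-i/2}$, so that $u_{-i}=\delta u_i$. On the $\mathcal A$-span of the $u_i$, define the symmetric bilinear form
\[
(u,v)\ :=\ \frac\delta2\,\CT\big[u\,v\,e^{g(z)+g(1/z)}\big],
\]
where $\CT$ is the constant term in $z$. At $t=0$ the $u_i$ with $i\ge0$ are orthogonal, with $(u_i,u_i)=1$ for $i>0$ and $(u_0,u_0)=2$. Let $\mathcal B_l=\{u_i:0\le i<l\}$. Its Gram determinant $\Gamma_l$ is non-zero at $t=0$, and so is a unit of $\mathcal A$.

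A matrix in $\SO(l)$ has $\lfloor l/2\rfloor$ pairs of eigenvalues $e^{\pm\ii\theta_a}$, together with the eigenvalue $1$ when $l$ is odd. By Weyl's integration formula, the density of the $\theta_a$ is proportional to $\prod_{a<a'}(\cos\theta_a-\cos\theta_{a'})^2$, multiplied by $\prod_a\sin^2(\theta_a/2)$ when $l$ is odd. In both cases this is a constant multiple of the square of $\det(u(e^{\ii\theta_a}))_{u\in\mathcal B_l,\,a}$. Expanding the two determinants and integrating (Andr\'eief's identity) gives
\[
F_l\ =\ e^{g(1)\one_{2\nmid l}}\ \frac{\Gamma_l}{\Gamma_l|_{t=0}} .
\]
Since $\Gamma_l$ is a unit, the orthogonal projection $\Pi$ onto the span of $\mathcal B_l$ is defined. With $u^\perp=u_l-\Pi u_l$ we have $\Gamma_{l+2}=(u^\perp,u^\perp)\Gamma_l$, and so
\begin{equation}\label{eq:ratio}
F_{l+2}\ =\ (u^\perp,u^\perp)\,F_l .
\end{equation}

We approximate $u^\perp$ by
\[
v\ :=\ z^{l/2}e^{-g(1/z)}+\delta z^{-l/2}e^{-g(z)}\ =\ \sum_{i\ge0}d_i\,u_{l-2i},\qquad\text{where } e^{-g(z)}=\sum_{i\ge0}d_iz^i .
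\]
The symmetry $z\mapsto1/z$ shows that $(v,u)=\delta\CT[z^{l/2}e^{g(z)}u]$ for every $u$ in the span of the $u_i$. As $e^{g(z)}$ is a polynomial in $z$ with constant term $1$, we read off
\[
\Pi v=0,\qquad (v,u^\perp)=(v,u_l)=1,\qquad (v,v)=1+\delta b_l .
\]

In the sum defining $v$, the term $i=0$ is $u_l$, and the terms with $0<i<l$ lie in the span of $\mathcal B_l$. Call the sum of the other terms $v'$; its coefficients lie in $\mathfrak I$ by \eqref{eq:ideal}. Then $v=v-\Pi v=u^\perp+(v'-\Pi v')$, so $v-u^\perp$ has coefficients in $\mathfrak I$. Since $\mathfrak I^2=0$,
\[
0\ =\ (v-u^\perp,v-u^\perp)\ =\ (1+\delta b_l)-2+(u^\perp,u^\perp).
\]
Together with \eqref{eq:ratio}, this proves the proposition. \qed

\appendix

\section{Comparison with the formula of Cohen et al.}\label{app}

Insert $\psi=-2\hphi+4\hphi\,\one_{(-\infty,0)}$ in \eqref{eq:W} and expand by the binomial theorem. Writing $B=1+|y_1|+\dots+|y_\ell|$, we get
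\[
W_j\ =\ 2^{j-1}\sum_{\ell=0}^{j-1}(-1)^{j-\ell}\binom j\ell\int_{\R^\ell}\hphi(y_1)\cdots\hphi(y_\ell)\int_B^\infty\widehat{\phi^{j-\ell}}(y)\,dy\ dy_1\cdots dy_\ell .
\]
By Plancherel's theorem the inner integral equals
\[
\frac12\phi(0)^{j-\ell}-\int_\R\phi(x)^{j-\ell}\,\frac{\sin(2\pi Bx)}{2\pi x}\,dx .
\]
If $\supp(\hphi)\subset(-\frac1{n-a},\frac1{n-a})$, the terms with $j-\ell\le n-a$ vanish. In the notation of \cite[\S1.4]{C+}, this says that $W_j=\mathcal R(j,j-n+a;\phi)$ for $j>n-a$, and $W_j=0$ otherwise. Extracting the coefficient of $t^n$ in \eqref{eq:gen} gives
\[
\mathcal M_n^\pm(\phi)\ =\ \one_{2\mid n}\,(n-1)!!\,(\sigma_\phi^2)^{n/2}\ \pm\ S(n,a;\phi).
\]
Thus Theorems \ref{thm:NT} and \ref{thm:RMT} contain \cite[Theorems 1.2 and 1.3]{C+}.

\begin{thebibliography}{CLM26}

\bibitem[BE09]{BE} E.~L. Basor and T.~Ehrhardt, \emph{Determinant computations for some classes of Toeplitz--Hankel matrices}, Oper. Matrices \textbf{3} (2009), 167--186.

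\bibitem[C+22]{C+} P.~Cohen, J.~Dell, O.~E. Gonz\'alez, S.~Khunger, C.-H. Kwan, S.~J. Miller, A.~Shashkov, A.~Smith Reina, C.~Sprunger, N.~Triantafillou, N.~Truong, R.~Van Peski and S.~Willis, \emph{On the moments of one-level densities in families of holomorphic cusp forms in the level aspect}, arXiv:2208.02625.

\bibitem[CJ21]{CJ} K.~Courteaut and K.~Johansson, \emph{Multivariate normal approximation for traces of orthogonal and symplectic matrices}, arXiv:2103.03791.

\bibitem[CLL25]{CLL} V.~Chandee, Y.~Lee and X.~Li, \emph{The $n^{th}$ centered moments of a large orthogonal family of automorphic $L$-functions}, arXiv:2510.07647.

\bibitem[CLM26]{CLM} V.~Chandee, X.~Li and M.~B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.

\bibitem[DS94]{DS} P.~Diaconis and M.~Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. \textbf{31A} (1994), 49--62.

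\bibitem[GR07]{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[HL94]{HL} J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D.~Goldfeld, J.~Hoffstein and D.~Lieman, Ann. of Math. \textbf{140} (1994), 161--181.

\bibitem[HM07]{HM} C.~P. Hughes and S.~J. Miller, \emph{Low-lying zeros of $L$-functions with orthogonal symmetry}, Duke Math. J. \textbf{136} (2007), 115--172.

\bibitem[HR03]{HR} C.~P. Hughes and Z.~Rudnick, \emph{Mock-Gaussian behaviour for linear statistics of classical compact groups}, J. Phys. A \textbf{36} (2003), 2919--2932.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem[ILS00]{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

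\bibitem[IM01]{IM} H.~Iwaniec and P.~Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 465--482.

\bibitem[KM99]{KM} E.~Kowalski and P.~Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. \textbf{100} (1999), 503--542.

\bibitem[KS99]{KS} N.~M. Katz and P.~Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[MS18]{MS} A.~M. Mason and N.~C. Snaith, \emph{Orthogonal and symplectic $n$-level densities}, Mem. Amer. Math. Soc. \textbf{251} (2018).

\bibitem[RS96]{RS} Z.~Rudnick and P.~Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem[Sze75]{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., AMS Colloquium Publications \textbf{23}, 1975.

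\end{thebibliography}

\end{document}
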